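\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\C\mathbb P}
\newcommand{\CH}{\C\mathrm H}
\newcommand{\Mt}{\widetilde M}
\newcommand{\nat}{\widetilde\nabla}
\newcommand{\JJ}{\mathrm J}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\OO}{\mathcal O}
\newcommand{\pp}{\mathfrak p}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\db}{\bar\partial}

\begin{document}
\title{Levi-flat hypersurfaces of constant mean curvature in complex space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
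\maketitle

\begin{abstract}
We show that a Levi-flat hypersurface of constant mean curvature in $\CP^n$ or $\CH^n$, $n\ge2$,
is minimal, and that in $\C^n$ it is either minimal or part of a circular cylinder
$S^1\times\C^{n-1}$. The result is local, and it follows from a classification in which the mean
curvature is only required to be constant along each leaf of the Levi foliation.
\end{abstract}

\section{Introduction}

A real hypersurface of a complex manifold is \emph{Levi-flat} if it is foliated by complex
hypersurfaces. Locally, Levi-flat hypersurfaces are plentiful, and so are hypersurfaces of constant
mean curvature. Taken together, however, the two conditions form an overdetermined system.
In answer to a question of Gromov and Henkin, Bryant \cite{Bryant} used moving frames to classify the
Levi-flat \emph{minimal} hypersurfaces of $\C^2$, $\CP^2$ and $\CH^2$. He found many examples,
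including some with transcendental leaves and one in $\C^2$ with no continuous symmetries.

The corresponding problem for nonzero constant mean curvature has been solved under
additional hypotheses. D\'{\i}az-Ramos, Dom\'{\i}nguez-V\'azquez and Vidal-Casti\~neira \cite{DDV}
treated the hypersurfaces of $\CP^2$ and $\CH^2$ that they call strongly 2-Hopf, which have
cohomogeneity one. Dom\'{\i}nguez-V\'azquez and P\'erez-Barral \cite{DP} treated ruled hypersurfaces of
$\CP^n$ and $\CH^n$, that is, those whose leaves are totally geodesic. In both cases,
constant mean curvature turned out to imply minimality. As far as we know, the general problem has
remained open, even for $n=2$.

In this paper, we solve it in every dimension, with no assumption of symmetry or completeness and
no restriction on the leaves. There are no Levi-flat hypersurfaces of nonzero constant mean curvature in
$\CP^n$ or $\CH^n$, and in $\C^n$ there are only the circular cylinders. In fact, it is enough to
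assume that the mean curvature is constant along each leaf; see Theorem \ref{main} and
Corollary \ref{cmc}. For $n=2$, this and Bryant's work give the complete list of Levi-flat hypersurfaces
of constant mean curvature. We do not consider the classification of the minimal ones for $n\ge3$.

In \S\ref{basic}, we show that, along a leaf, the mean curvature is the product of a square root
and a rational expression in holomorphic functions and their conjugates. If it is a nonzero constant,
the square root must itself be rational. To exploit this, we treat holomorphic and antiholomorphic
variables as independent. This device goes back to Calabi \cite{Calabi}, and the algebra of functions
that we use in \S\ref{algebra} is essentially that of Umehara \cite{Umehara}. In \S\ref{flat} and
\S\ref{nonflat}, we find that the leaf must be a hyperplane in $\C^n$ or a Fermat quadric in $\CP^n$.
Finally, in \S\ref{quadrics}, we use a moving frame to exclude one-parameter families of
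quadrics. An example shows that this last step cannot be replaced by an argument on a single leaf.

All hypersurfaces are assumed to be connected and smooth, but not necessarily real-analytic.
For general information on real hypersurfaces in complex space forms, see \cite{NR}.

\subsection{Complex space forms}

Let $\Mt$ be the simply connected complex space form of complex dimension $n\ge2$ and holomorphic
sectional curvature $4c$. After rescaling, we may assume that $c$ is $1$, $0$ or $-1$, so that $\Mt$ is
$\CP^n$, $\C^n$ or $\CH^n$. We use affine coordinates $z=(z_1,\dots,z_n)$ and represent a real tangent
vector by its components $v^k=dz_k(v)$, so that the complex structure $\JJ$ is multiplication by $i$.
We write $a\cdot b=\sum a_kb_k$ for the complex bilinear product. With
$$\Phi=1+c|z|^2>0,$$
the metric is the real part of the Hermitian form
$$h(u,v)=\frac{u\cdot\bar v}{\Phi}-c\,\frac{(u\cdot\bar z)(z\cdot\bar v)}{\Phi^2}.$$
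The dual norm of a $(1,0)$-form $\vartheta=\sum\vartheta_k\,dz_k$ and the Levi-Civita connection are
given by
\begin{gather}
\|\vartheta\|^2=\Phi\Big(\sum|\vartheta_k|^2+c\,\Big|\sum\vartheta_kz_k\Big|^2\Big),\label{dualnorm}\\
(\nat_XX)^k=X(X^k)-\frac{2c\,(X\cdot\bar z)}{\Phi}\,X^k.\label{connection}
\end{gather}

\section{Basic equations for Levi-flat hypersurfaces}\label{basic}

Let $M^{2n-1}$ be a Levi-flat hypersurface in $\Mt$, with local unit normal $\xi$ and structure
vector field $W=-\JJ\xi$. The leaves of the Levi foliation are the integral manifolds of $W^\perp$.
By the mean curvature $H$ we mean the trace of the shape operator. Since the leaves are complex
submanifolds, they are minimal in $\Mt$, and so
\begin{equation}\label{HW}
H=\langle\nat_WW,\xi\rangle .
\end{equation}

\subsection{The classification}

If $\gamma$ is a regular curve in $\C$, then the cylinder $\gamma\times\C^{n-1}$ is Levi-flat, and its
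mean curvature, which is the curvature of $\gamma$, is constant on each leaf. These cylinders account
for all non-minimal examples with this property.

\begin{theorem}\label{main}
Let $M$ be a Levi-flat hypersurface in a complex space form of complex dimension $n\ge2$.
Suppose that the mean curvature $H$ is constant along the leaves of the Levi foliation.
\begin{enumerate}[(i)]
\item If $\Mt=\CP^n$ or $\CH^n$, then $M$ is minimal.
\item If $\Mt=\C^n$, then every point where $H\ne0$ has a neighborhood in $M$ that is holomorphically
congruent to an open subset of a cylinder $\gamma\times\C^{n-1}$.
\end{enumerate}
\end{theorem}

The proof will be completed at the end of \S\ref{quadrics}.

\subsection{Computation of the mean curvature}

Put $m=n-1$. Near a given point, after a unitary change of coordinates, we may write the leaves as graphs
$$z=(w,f(w,t)),$$
where $w=(w_1,\dots,w_m)$ lies in a polydisc and the real parameter $t$ labels the leaves. The
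function $f$ is smooth, and is holomorphic in $w$. Since $(w,t)$ are coordinates on $M$, the function
$$\sigma=\frac{\partial f}{\partial t}$$
is nowhere zero. It is also holomorphic in $w$, as is $\sigma_t$. The indices $i,j$ will run from $1$
to $m$. We write $\partial_i=\partial/\partial w_i$, and $f_i$, $f_{ij}$, $\sigma_i$ for the corresponding
derivatives.

The point $z$ and the tangent hyperplane to its leaf have homogeneous coordinates
$$Z=(1,w_1,\dots,w_m,f),\qquad \ell=(\ell_0,\dots,\ell_n)=\Big(\sum w_if_i-f,\,-f_1,\dots,-f_m,\,1\Big).$$
These satisfy
\begin{equation}\label{incidence}
\ell\cdot Z=0,\qquad \ell\cdot\partial_iZ=0,\qquad \partial_i\ell\cdot Z=0.
\end{equation}
We have
$$\Phi=|Z_0|^2+c\sum_{k=1}^n|Z_k|^2,\qquad\text{and we define}\qquad
\Psi=c|\ell_0|^2+\sum_{k=1}^n|\ell_k|^2 .$$
The form $\vartheta=\sum_{k=1}^n\ell_k\,dz_k$ annihilates the leaves, and restricts to $\sigma\,dt$ on $M$.
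By \eqref{dualnorm}, $\|\vartheta\|^2=\Phi\Psi$. In particular, $\Psi>0$.

\begin{prop}\label{formula}
Let
$$X^k=\frac{\sigma\,(\bar\ell_k-c\,z_k\bar\ell_0)}{\Psi},\qquad \varpi_k=\frac{\ell_k}{\sigma},
\qquad 1\le k\le n.$$
For a suitable choice of $\xi$, the mean curvature of $M$ satisfies
\begin{equation}\label{Hformula}
\frac{H\,|\sigma|}{\sqrt{\Phi\Psi}}=\im B,
\end{equation}
where
$$B=-\sum_kX^k\Big(\frac{\partial\varpi_k}{\partial t}+\sum_iX^i\partial_i\varpi_k\Big)
-\frac{2c\,(X\cdot\bar z)}{\Phi}.$$
When $c=0$, this reduces to
\begin{equation}\label{Bflat}
B=\frac{\sigma_t}{\sigma}-2\sum_i\sigma_iq_i+\sigma\sum_{i,j}f_{ij}q_iq_j,\qquad q_i=\frac{\bar f_i}{\Psi}.
\end{equation}
\end{prop}

\begin{proof}
Let $\varpi=\vartheta/\sigma$ and $s=|\sigma|/\sqrt{\Phi\Psi}$. The vector $X$ with components $X^k$
satisfies $h(v,X)=s^2\varpi(v)$ for every $v$, and $\varpi(X)=1$. Thus $X$ is orthogonal to the leaves
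and has length $s$. The tangent space of $M$ consists of the vectors on which $\varpi$ is real, so
$X$ is tangent to $M$, with $dt(X)=1$. We take $W=X/s$. Then \eqref{HW} gives
\begin{equation}\label{HX}
Hs^3=\im h(\nat_XX,X)=s^2\,\im\varpi(\nat_XX).
\end{equation}
Differentiating $\varpi(X)=1$ and using \eqref{connection}, we get
$$\varpi(\nat_XX)=-\sum_kX^k\,X(\varpi_k)-\frac{2c\,(X\cdot\bar z)}{\Phi}.$$
Since $\varpi_k$ is holomorphic in $w$, the right-hand side is $B$. This proves \eqref{Hformula}.
When $c=0$, we have $X^i=-\sigma q_i$, $\partial\ell_i/\partial t=-\sigma_i$ and $\ell_n=1$, and
substitution yields \eqref{Bflat}.
\end{proof}

We will also need the classical fact that the fibers of the Gauss map of a complex hypersurface
are linear. Fix $t$, and shrink the polydisc so that the matrix $F=(f_{ij})$ has constant rank $r$.
Then $\nabla f=(f_1,\dots,f_m)$ is a submersion onto an $r$-dimensional submanifold
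$\Gamma\subset\C^m$. The tangent space to the fiber through $w$ is $\ker F(w)$. Since $F$ is symmetric,
this is the annihilator of $T_{\nabla f(w)}\Gamma$, and so it is constant along the fiber. Hence
the fibers are open subsets of affine subspaces. On each fiber, $f$ is affine and $\ell$ is constant.

\section{Functions of finite Hermitian rank}\label{algebra}

Let $\K$ be the field of meromorphic functions on a polydisc in $\C^k$, where $k\ge1$, and let
$\A$ be the ring of finite sums $\sum a_\alpha\bar b_\alpha$ with $a_\alpha,b_\alpha\in\K$. If such a sum vanishes
identically, then so does its \emph{polarization} $\sum a_\alpha(w)\overline{b_\alpha(w')}$. It follows
that $\A=\K\otimes_\C\bar\K$. This ring is an integral domain, and is stable under the derivations
$\partial_i$ and $\db_j$. We call an element of $\A$ a \emph{square} if it is a square in the field
of fractions of $\A$.

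The next lemma is the only place in the treatment of $\Phi\Psi$ where the square root in
\eqref{Hformula} enters.

\begin{lemma}\label{square}
Suppose that $H$ is a nonzero constant on the leaf $t=t_0$. Then the pullback of $\Phi\Psi$ under any
holomorphic map from a polydisc into this leaf is a square.
\end{lemma}

\begin{proof}
On the leaf, $B$ is a polynomial in holomorphic functions, their conjugates, $1/\Phi$ and $1/\Psi$.
The same is true after pulling back, so $\im B$ lies in the field of fractions of $\A$. It is
nonzero by \eqref{Hformula}. Since $\sigma$ has no zeros, it has a holomorphic square root $\tau$, and
$\Phi\Psi=(H\tau\bar\tau/\im B)^2$.
\end{proof}

Any finite subset of $\A$ lies in a subring $\A_0=K\otimes_\C\bar K$, where $K\subset\K$ is a
finitely generated field extension of $\C$. Choose a smooth irreducible affine variety $Y$ with function
field $K$. Then $\A_0$ is a localization of the coordinate ring of $Y\times\bar Y$, and so is a regular
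Noetherian domain. Each prime $\pp$ of height one in $\A_0$ defines a valuation $\ord_\pp$, and a fraction
is a unit of $\A_0$ if and only if all these valuations vanish on it. Taking a $K$-basis of
$\K$ that contains $1$, we see that $\A$ is a free $\A_0$-module with a basis that contains $1$.

We recall Rosenlicht's lemma (\cite{Rosenlicht}; see also \S1 of \cite{KKV}): an invertible regular function on a
product of two irreducible complex varieties is the product of invertible regular functions on the
factors. A unit of $\A$ is an invertible regular function on $Y\times\bar Y$ for suitable $K$ and
sufficiently small $Y$. Therefore,
\begin{equation}\label{units}
\text{the units of $\A$ are the functions $a\bar b$, where $a,b\in\K\setminus\{0\}$.}
\end{equation}

For nonzero $P\in\A$, define
$$\D(P)=\det\begin{pmatrix}P&\db_jP\\ \partial_iP&\partial_i\db_jP\end{pmatrix}
=P^{k+1}\det(\partial_i\db_j\log P).$$
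By \eqref{units}, $\D(P)=0$ whenever $P$ is a unit.

\begin{lemma}\label{order}
If $P$ and $\D(P)$ are nonzero elements of $\A_0$, then for every prime $\pp$ of height one,
$$\ord_\pp\D(P)\ge(k+1)(\ord_\pp P-1).$$
\end{lemma}

\begin{proof}
Let $a=\ord_\pp P$. We may assume that $a\ge1$. Let $\OO$ and $\OO'$ be the localizations of $\A_0$ and
$\A$ at the multiplicative set $\A_0\setminus\pp$. Then $\OO$ is a discrete valuation ring, and
$\OO'$ is stable under $\partial_i$ and $\db_j$. Write $P=u\varepsilon^a$, where $u$ is a unit of $\OO$ and
$\varepsilon$ is a uniformizer. Then
$$\partial_i\db_j\log P=-a\,\frac{\partial_i\varepsilon\;\db_j\varepsilon}{\varepsilon^2}
+\frac{r_{ij}}{\varepsilon},\qquad r_{ij}\in\OO'.$$
The first term is a matrix of rank at most one, so the determinant lies in $\varepsilon^{-k-1}\OO'$.
Hence $\D(P)\in\varepsilon^{(k+1)(a-1)}\OO'$. Since $\OO'$ is free over $\OO$ with a basis containing $1$, and
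$\D(P)\in\OO$, we conclude that $\D(P)\in\varepsilon^{(k+1)(a-1)}\OO$.
\end{proof}

\begin{prop}\label{parity}
Let $P$ and $P'$ be nonzero elements of $\A$.
\begin{enumerate}[(i)]
\item If $\D(P)$ is a unit, then $P$ is not a square.
\item Suppose that $\D(P)=uP'$ and $\D(P')=u'P$, where $u$ and $u'$ are units. If $PP'$ is a square,
then $P'/P$ is a unit.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $\A_0$ so that it contains $P$, $P'$, the given units and their inverses, and a numerator and
denominator for the square root in question. Let $a=\ord_\pp P$ and $b=\ord_\pp P'$.

In (i), suppose that $P$ is a square. Then $a$ is even, while $0\ge(k+1)(a-1)$ by Lemma \ref{order}.
Thus $a=0$ for every $\pp$, and $P$ is a unit. But then $\D(P)=0$, a contradiction.

In (ii), $a+b$ is even, and Lemma \ref{order} gives $b\ge(k+1)(a-1)$ and $a\ge(k+1)(b-1)$.
If $a\ge b+2$, the first inequality implies that $b\ge2(b+1)$, which is impossible. Similarly, we cannot have
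$b\ge a+2$. Thus $a=b$ for every $\pp$.
\end{proof}

\section{Leaves in $\C^n$}\label{flat}

In this section $c=0$, so that $\Phi=1$ and $\Psi=1+|\nabla f|^2$.

\begin{prop}\label{flatleaf}
If $H$ is a nonzero constant on the leaf $t=t_0$, then $f_{ij}=0$ and $\sigma_i=0$ on this leaf.
\end{prop}

\begin{proof}
Let $r$ be the maximal rank of $F=(f_{ij})$ on the leaf. We work on a polydisc where the rank is $r$.

On a fiber of $\nabla f$, the functions $\Psi$ and $q_i$ are constant. Thus \eqref{Bflat} shows
that $B$ is holomorphic on the fiber, and \eqref{Hformula} shows that $|\sigma|$ is
pluriharmonic there. Since
$$\partial\db|\sigma|=\frac{\partial\sigma\wedge\db\bar\sigma}{4|\sigma|},$$
it follows that $\sigma$ is constant on each fiber. Hence $\im B$, and therefore $B$, is constant on each fiber.
If $r=0$, the polydisc is a single fiber, and the proposition follows. We assume that $r\ge1$ and derive a
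contradiction.

We first claim that $\ker F$ is independent of $w$. Let $\rho=\sum\rho^i\partial_i$ be a holomorphic
vector field with values in $\ker F$. Since $\rho B=\rho\sigma=\rho q_i=0$, we have
\begin{equation}\label{Pi}
\rho\Big(\frac{\sigma_t}{\sigma}\Big)-2\sum_i(\rho\sigma_i)\,q_i+\sigma\sum_{i,j}(\rho f_{ij})\,q_iq_j=0.
\end{equation}
Fix $w$, let $E=\ker F(w)$, and regard the left-hand side of \eqref{Pi} as a polynomial $\Pi(q)$ in
$q\in\C^m$. If $e\in E$, then $\sum\sigma_ie^i$ and $\sum_jf_{ij}e^j$ vanish on the whole fiber through $w$,
and so do their derivatives along $\rho$. Thus $\Pi$ descends to a polynomial on $\C^m/E$.

The coefficients in \eqref{Pi} are holomorphic in $w$. By polarization, $\Pi$ therefore vanishes at
$$q(w')=\frac{\overline{\nabla f(w')}}{1+\nabla f(w)\cdot\overline{\nabla f(w')}}$$
for all $w'$ near $w$. The derivative of $q$ with respect to $\bar w'$ at $w'=w$ is $\Psi^{-1}N\bar F$, where
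$$N_{ij}=\delta_{ij}-\frac{\bar f_if_j}{\Psi}$$
is a positive definite Hermitian matrix. As $F$ is symmetric, the image of $\bar F$ is the Hermitian
orthogonal complement $E^\perp$, and the positivity of $N$ shows that $N(E^\perp)$ is complementary to $E$.
Hence the points $q(w')$ fill an open subset of $\C^m/E$, and $\Pi$ is the zero polynomial. In particular,
$\rho f_{ij}=0$. Differentiating $\sum_kf_{ik}\rho^k=0$ now gives
$$\sum_kf_{ik}\,\partial_j\rho^k=-\rho f_{ij}=0.$$
Thus the derivatives of any section of $\ker F$ lie in $\ker F$, which proves the claim.

The tangent spaces of $\Gamma$ are the annihilators of $\ker F$, so $\Gamma$ is an open subset of an
affine subspace of dimension $r\ge1$. We can therefore find a holomorphic disc in the leaf, with
coordinate $\zeta$, along which $\nabla f=a+\zeta b$ for constant vectors $a$ and $b\ne0$. On this disc,
$$\D(\Psi)=(1+|a|^2)|b|^2-|a\cdot\bar b|^2$$
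is a positive constant. By Proposition \ref{parity}(i), $\Psi$ is not a square, contrary to
Lemma \ref{square}.
\end{proof}

\section{Leaves in $\CP^n$ and $\CH^n$}\label{nonflat}

We now take $c=\pm1$. Let
$$Q=\{[x]\in\CP^n: x\cdot x=0\}.$$
By a \emph{Fermat quadric} we mean the image of $Q$ under an element of $U(n+1)$.

\begin{prop}\label{curvedleaf}
Suppose that $c=\pm1$ and that $H$ is a nonzero constant on the leaf $t=t_0$. Then $c=1$, and this leaf is an open
subset of a Fermat quadric.
\end{prop}

\begin{proof}
Let $\delta=\det(f_{ij})$, and suppose first that $\delta$ vanishes identically on the leaf. Then some fiber of
$\nabla f$ contains a disc in a complex line. On this disc, $\Psi$ is a positive constant and
$Z=a+\zeta b$, where $a,b\in\C^{n+1}$ are independent. Thus $\D(\Phi)$ is the Gram determinant of
$a$ and $b$ for the Hermitian form $\operatorname{diag}(1,c,\dots,c)$. This determinant is nonzero. Indeed,
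the form is definite if $c=1$, while if $c=-1$ it has signature $(1,n)$ and is positive on $a$.
By Proposition \ref{parity}(i), $\Phi$ is not a square on the disc, contrary to Lemma \ref{square}.

We may therefore work on a polydisc in the leaf where $\delta\ne0$. By \eqref{incidence}, the maximal
minors of the $n\times(n+1)$ matrix with rows $Z,\partial_iZ$ are $\pm\ell_0,\dots,\pm\ell_n$, and those of the matrix
with rows $\ell,\partial_i\ell$ are $\pm\delta Z_0,\dots,\pm\delta Z_n$. The Cauchy--Binet formula gives
$$\D(\Phi)=c^{\,n-1}\Psi,\qquad \D(\Psi)=\delta\bar\delta\,\Phi .$$
By Lemma \ref{square} and Proposition \ref{parity}(ii), $\Psi/\Phi$ is a unit. Since it is real-analytic and
positive, \eqref{units} shows that
\begin{equation}\label{einstein}
\Psi=|\mu|^2\Phi
\end{equation}
for a nowhere vanishing holomorphic function $\mu$.

The components of $Z$ are linearly independent functions. For if $v\cdot Z=0$ with $v\ne0$ constant, then
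also $v\cdot\partial_iZ=0$, so that $\ell$ is proportional to $v$, contrary to $\delta\ne0$. Similarly, if
$\ell\cdot v=0$, then $Z$ is proportional to $v$, which is absurd. So the components of $\ell$ are also
independent. Polarizing \eqref{einstein}, we find that $\ell=\mu\,UZ$ for a constant invertible
matrix $U$ such that
$$U^*\operatorname{diag}(c,1,\dots,1)\,U=\operatorname{diag}(1,c,\dots,c).$$
If $c=-1$, the two sides have signatures $(n,1)$ and $(1,n)$, which is impossible for $n\ge2$. Thus $c=1$
and $U$ is unitary.

From \eqref{incidence}, we have
\begin{equation}\label{UZ}
Z\cdot UZ=0,\qquad \partial_iZ\cdot UZ=0.
\end{equation}
Differentiating the first equation and using the second, we see that $U^TZ$ also annihilates $Z$ and the
$\partial_iZ$. Hence $U^TZ=\kappa\,UZ$ for some continuous function $\kappa$. Being an eigenvalue of
$U^{-1}U^T$, this function is constant. Since the values of $Z$ span $\C^{n+1}$, we get $U^T=\kappa U$, so that
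$\kappa=\pm1$. Differentiating the second equation in \eqref{UZ} gives
$\partial_iZ\cdot U\partial_jZ=-f_{ij}/\mu$, which is symmetric in $i,j$ and not zero. Thus $U$ is not
skew-symmetric, and $\kappa=1$. A symmetric unitary matrix can be written as $V^TV$ with $V$ unitary, and
then $VZ\cdot VZ=0$. By analytic continuation, the whole leaf lies in $V^{-1}Q$.
\end{proof}

\begin{remark}
Equation \eqref{einstein} implies that the leaf is Einstein, so the last part of the proof is a special
case of the classification of complex Einstein hypersurfaces by Smyth \cite{Smyth} and Chern
\cite{Chern}. We have included the direct argument because it is short.
\end{remark}

\section{Families of Fermat quadrics}\label{quadrics}

It remains to study hypersurfaces of $\CP^n$ all of whose leaves are pieces of Fermat quadrics. We regard $\CP^n$
as the quotient of the unit sphere in $\C^{n+1}$, and let
$$\widehat Q=\{x\in\C^{n+1}:|x|=1,\ x\cdot x=0\}.$$
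A quadratic form that vanishes on an open subset of $Q$ is a multiple of $x\cdot x$.

\begin{lemma}\label{frame}
Suppose that each leaf of $M\subset\CP^n$ is an open subset of a Fermat quadric. Then, locally, there
is a smooth curve $g(t)$ in $U(n+1)$ such that the leaf with parameter $t$ lies in $g(t)Q$, and
$g^{-1}g'=iS$ with $S(t)$ real and symmetric. At a point $[g(t)x]$ of $M$, where $x\in\widehat Q$, we have
$x\cdot Sx\ne0$ and
\begin{equation}\label{Hquadric}
H\,|x\cdot Sx|=4\,\bar x\cdot Sx+\im\frac{x\cdot(S'-2iS^2)x}{x\cdot Sx}.
\end{equation}
\end{lemma}

\begin{proof}
The leaf with parameter $t$ has an equation $Z\cdot U(t)Z=0$, where $U(t)$ is symmetric and unitary, and is
unique up to a scalar. For $t$ near $t_0$, this matrix spans the solution space of the linear
system $Z(w_\alpha,t)\cdot UZ(w_\alpha,t)=0$, for a suitable finite set of points $w_\alpha$. This system is smooth in
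$t$ and has constant rank, so $U(t)$ may be chosen to be smooth.

Choose a unitary $g(t_0)$ with $g^TUg=I$ at $t_0$, and solve
$$g'=-\tfrac12U^{-1}U'g.$$
Since $U^{-1}U'$ is skew-Hermitian, $g(t)$ is unitary. Also $(g^TUg)'=0$, so the leaf lies in $g(t)Q$.
The matrix $g^{-1}g'=-\frac12g^TU'g$ is both symmetric and skew-Hermitian, and so has the form $iS$.

Let $b=x\cdot Sx$, and let $x(t)$ be a solution of
$$x'=ib\,\bar x-iSx.$$
The right-hand side is tangent to $\widehat Q$, so we may take $x(t)\in\widehat Q$, with any initial value. The
curve $y=gx$ satisfies
$$g^{-1}y'=x'+iSx=ib\,\bar x .$$
The vector $\bar x$ is horizontal at $x$, and its projection spans the complex normal line of $Q$. Thus $y$ is
a horizontal lift of an integral curve of the vector field $X$ in Proposition \ref{formula}. In particular,
$|b|=s\ne0$. Next,
$$g^{-1}y''=ib'\,\bar x+|b|^2x-2b\,S\bar x .$$
The horizontal part of $y''$ projects to $\nat_XX$, so \eqref{HX} gives
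$$H|b|=\im\frac{b'}{b}+2\,\bar x\cdot Sx.$$
Finally,
$$b'=x\cdot S'x+2\,x\cdot Sx'=x\cdot(S'-2iS^2)x+2ib\;\bar x\cdot Sx .$$
Since $\bar x\cdot Sx$ is real, \eqref{Hquadric} follows.
\end{proof}

\begin{prop}\label{noquadrics}
Under the hypothesis of Lemma \ref{frame}, $H$ is not constant on any leaf.
\end{prop}

\begin{proof}
Fix $t$, and suppose that $H$ is constant on the corresponding leaf. Let $Q_0$ be the subset of $Q$
where $x\cdot Sx\ne0$. It is nonempty, so it is connected and dense, and $S$ is not a multiple of $I$. With $H$ equal
to the given constant, both sides of \eqref{Hquadric} are real-analytic functions on $Q_0$. The
equation therefore holds on all of $Q_0$. It shows that the rational function
$$\frac{x\cdot(S'-2iS^2)x}{x\cdot Sx}$$
has bounded imaginary part on $Q_0$. A nonconstant regular function on an irreducible variety
omits only finitely many values, so this function is a constant $\kappa$. Hence $S'-2iS^2-\kappa S$ is a multiple of
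$I$. Taking imaginary parts, we see that $2S^2+(\im\kappa)S$ is also a multiple of $I$. Thus $S$ has exactly
two eigenvalues $\lambda_1\ne\lambda_2$, and $\im\kappa=-2(\lambda_1+\lambda_2)$. By continuity,
$$H\,|x\cdot Sx|=4\,\bar x\cdot Sx-2(\lambda_1+\lambda_2)$$
for all $x\in\widehat Q$.

Since $n+1\ge3$, one of the eigenvalues, say $\lambda_1$, is multiple. Take real orthonormal eigenvectors
$e_1,e_2$ for $\lambda_1$, and let $x=(e_1+ie_2)/\sqrt2$. Then $x\in\widehat Q$, $x\cdot Sx=0$ and
$\bar x\cdot Sx=\lambda_1$. The last equation becomes $0=2(\lambda_1-\lambda_2)$, a contradiction.
\end{proof}

\subsubsection*{Proof of Theorem \ref{main}}

Suppose that $H\ne0$ at some point. We restrict to a coordinate neighborhood, as in \S\ref{basic}, on which $H$ has no
zeros. Then $H$ is a nonzero constant on each leaf.

If $c=-1$, this contradicts Proposition \ref{curvedleaf}. If $c=1$, the same proposition shows that every leaf
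lies in a Fermat quadric, and this contradicts Proposition \ref{noquadrics}. This proves (i).

If $c=0$, Proposition \ref{flatleaf} gives $f=\sum a_i(t)w_i+b(t)$, with $a_i'=\sigma_i=0$. The neighborhood is
therefore given by $z_n-\sum a_iz_i=b(t)$, where the $a_i$ are constants and $b'=\sigma\ne0$. After a unitary change of
coordinates, this is an open subset of a cylinder $\gamma\times\C^{n-1}$, which proves (ii). \qed

\medskip

In case (ii), if $H$ is a nonzero constant, then $\gamma$ is an arc of a circle of radius $1/|H|$. The
axis of the resulting circular cylinder is locally constant on $M$, and hence constant. We thus obtain
the classification announced in the Introduction.

\begin{corollary}\label{cmc}
The Levi-flat hypersurfaces of constant mean curvature in $\CP^n$, $\C^n$ and $\CH^n$, where $n\ge2$, are
precisely
\begin{enumerate}[(i)]
\item the Levi-flat minimal hypersurfaces, and
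\item the open subsets of circular cylinders $S^1\times\C^{n-1}$ in $\C^n$, up to holomorphic congruence.
\end{enumerate}
In particular, for $n=2$, every Levi-flat hypersurface of constant mean curvature is locally either a
circular cylinder in $\C^2$ or one of the hypersurfaces found by Bryant \cite{Bryant}.
\end{corollary}

\begin{remark}
Propositions \ref{flatleaf} and \ref{curvedleaf} use the hypothesis on one leaf only. In particular, the mean
curvature of a Levi-flat hypersurface in $\CH^n$ cannot be a nonzero constant on even one leaf. In $\CP^n$,
however, this can happen. In affine coordinates, let $G=z\cdot z$, and let $M$ be given by $\re G=-1$.
Since $\re G$ is harmonic, $H=\pm\,\xi(\log\|dG\|)$, and by \eqref{dualnorm},
$$\|dG\|^2=4\Phi\,(|z|^2+|G|^2).$$
On the leaf $G=-1$, the unit normal $\xi$ has components $\bar z-z$, so that $\xi(|z|^2)=-2\Phi$ and
$\xi(|G|^2)=-4\Phi$. It follows that $|H|=4$ at every point of this leaf. Thus the Fermat quadric in Proposition
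\ref{curvedleaf} does occur, and it can be excluded only by taking the neighboring leaves into account.
\end{remark}

\end{document}
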